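\documentclass[10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\nn}{\nonumber}
\newcommand{\e}{\epsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\CL}{\mathcal{C}_{\mathrm{L}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{The Linear-Feedback Capacity Region of $N$-User Gaussian Channels at Low Power: Fundamental Limits and Code Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear-feedback capacity region of the $N$-sender Gaussian multiple access channel is known for $N=2$, and its sum rate is known for equal powers. Here its whole boundary is determined at low power, for every $N$ and all unequal powers, up to and including the first order at which the senders interfere. This is the third order. The interference is a sum over pairs and triples of senders, and each triple is weighted by the geometric mean of its two smallest prices. By duality, the same formula gives the least power with which linear feedback supports a rate tuple on the $N$-receiver Gaussian broadcast channel with arbitrary noise variances. The limit is achieved by a time-invariant code with $2^{N-1}$ interlacing unstable poles. For distinct prices, no fixed pattern with fewer poles achieves it. The converse holds for all time-varying linear-feedback codes. It rests on a cubic conservation law for the receiver's posterior, which gives a constraint that dependence balance misses.
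\end{abstract}

\section{Introduction}
A linear feedback code is an unstable system held in check through a noisy channel. Its unstable poles carry the data, and the effort spent on stabilizing them is the transmit power. When several users share the channel, their poles compete, and the designer has to decide where each user should place them.

Ardestanizadeh and Franceschetti~\cite{AF} developed this picture for the $N$-sender additive white Gaussian noise (AWGN) multiple access channel (MAC). They gave each sender one pole, and showed that equally spaced poles recover Kramer's code~\cite{Kramer}. This is the right design when all the senders are alike. For unequal senders, neither the best linear code nor its performance is known once $N\ge3$. In this paper we find both in the low-power regime.

We give three results. First, we evaluate the least weighted power needed for a rate tuple. Let the power of sender $j$ have price $\lambda_j$, with $\lambda_1\le\dots\le\lambda_N$. Up to terms smaller than third order in the rates, the least cost over all linear-feedback codes is
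\begin{multline*}
\sum_j\lambda_j(e^{2R_j}-1)+2\sum_{j\ne k}\lambda_jR_j^2R_k\\
+4\sum_{j<k<l}\sqrt{\lambda_j\lambda_k}\,R_jR_kR_l .
\end{multline*}
The first sum is what the senders would pay on separate channels. The other two describe how the corner of the capacity region is rounded. They also give the corresponding limit for the Gaussian broadcast channel (BC).

Second, we construct a linear time-invariant (LTI) code that attains this cost. The senders are added in order of price, and each places its poles at the zeros of a rational function built from the earlier ones. The number of poles doubles with each sender, and for distinct prices this doubling cannot be avoided by any fixed pole pattern.

Finally, we prove that no time-varying linear code does better. The proof follows a cubic trace of the posterior cross-correlations, suitably truncated, whose average drift must vanish.

These results fall short of the exact capacity region in two respects. They are asymptotic, and the converse is for linear feedback. The first two sums above are also a lower bound for nonlinear codes (Remark~\ref{rem:all}), but we do not know whether such codes can reduce the third.

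The closest earlier work is as follows. Ozarow~\cite{Ozarow} found the capacity region for $N=2$. For equal powers, Ardestanizadeh, Wigger, Kim, and Javidi~\cite{AWKJ} proved that Kramer's code has the best sum rate among linear-feedback codes, and Sula, Gastpar, and Kramer~\cite{SGK} proved the same among all codes. These converses use the dependence balance condition of Hekstra and Willems~\cite{HW}, extended in~\cite{KG} and, to fractional partitions, by Gohari and Kramer~\cite{GK}. Remark~\ref{rem:DB} shows that this condition does not yield our converse. Belhadj Amor, Steinberg, and Wigger~\cite{BSW} proved the MAC--BC duality that we use and gave multi-letter formulas. Designing multi-user codes through unstable poles goes back to Elia~\cite{Elia}; see also~\cite{AMF}. Low-power expansions of capacity are the subject of~\cite{Verdu}.

Several of our tools are borrowed. The reduction to Gaussian signals in Lemma~\ref{design} follows~\cite{AWKJ,BSW}. The codes in Section~\ref{LTI} are those of~\cite{AF,AWKJ} with several modes per sender. Identity~\eqref{cotlar} is a polarized form of Cotlar's identity for the Hilbert transform~\cite{Cotlar}, and the interlacing of poles and zeros is that of Foster's reactance functions~\cite{Foster}.

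Section~\ref{defs} sets up the problem and Section~\ref{main} states the main theorem and its consequences. LTI codes are designed in Section~\ref{LTI}, the converse is proved in Section~\ref{converse}, and Section~\ref{con} lists what remains open.

Notation: Logarithms are natural, $[N]:=\{1,\ldots,N\}$, and $R(S):=\sum_{j\in S}R_j$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. Transpose and conjugate transpose are $A^T$ and $A'$, and $\one$ is the all-one vector.

\section{Definitions and Control Approach}\label{defs}
Sender $j\in[N]$ has a uniform message $M_j$ of rate $R_j$, and the messages are independent. The channel is
\[Y_t=\sum_{j=1}^N X_{jt}+Z_t,\quad t=1,\ldots,n,\]
where the $Z_t$ are independent standard Gaussians. Every sender sees $Y^{t-1}$ before time $t$, and sender $j$ has expected average power at most $P_j$.

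\begin{defn}[\cite{AWKJ,BSW}]
A code is a {\em linear-feedback code} if, as vectors in $\Real^n$,
\[X_j=V_j+L_jY,\quad j\in[N],\]
where $V_j$ is an arbitrary function of $M_j$ and $L_j$ is a strictly lower triangular matrix. The decoder is arbitrary. The closure of the set of rate tuples that such codes achieve with vanishing error probability is denoted by $\CL(P)$.
\end{defn}

Fix prices $0<\lambda_1\le\dots\le\lambda_N$ and put $s_j:=\sqrt{\lambda_j}$. The quantity we study is
\[\Pi(R):=\inf\Big\{\sum_j\lambda_jP_j : R\in\CL(P)\Big\}.\]

Linear feedback can be turned into a filtering problem. An {\em $n$-design} is a collection of real vectors $\alpha_{jt}$. It defines the signals
\[V_{jt}=\alpha_{jt}^T\Theta_j,\qquad \Yt_t=\sum_jV_{jt}+Z_t,\]
where the $\Theta_j$ are independent standard Gaussian vectors. Let $Q_j$ be the covariance matrix of $(V_{j1},\ldots,V_{jn})$, and let
\begin{align*}
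f(S)&:=\frac1{2n}\log\det\Big(I+\sum_{j\in S}Q_j\Big),\\
\pi_{jt}&:=\var(V_{jt}\mid\Yt^{t-1}).
\end{align*}
We write $\av{\cdot}$ for the average over $t=1,\ldots,n$.

\begin{lem}\label{design}
\begin{enumerate}
\item If $R\in\CL(P)$ and $\delta>0$, there is a design with $f(S)\ge R(S)-\delta$ for all $S$, with $\av{\pi_{jt}}\le P_j$ for all $j$, and with $\pi_{jt}\le2P_j$ for all $j$ and $t$.
\item If a design has $f(S)>R(S)$ for all nonempty $S$ and $\av{\pi_{jt}}<P_j$ for all $j$, then $R\in\CL(P)$.
\end{enumerate}
\end{lem}
\IEEEproof See Appendix~\ref{appdesign}.

Thus each sender transmits the prediction error of its own signal, and the design problem is to keep these errors small.

\section{Linear-Feedback Capacity at Low Power}\label{main}
Define
\begin{align*}
\Psi(R):=2\sum_{j\ne k}\lambda_jR_j^2R_k+4\sum_{j<k<l}s_js_kR_jR_kR_l,
\end{align*}
where the first sum is over ordered pairs.

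\begin{thm}\label{thm:main}
For every $N$ and all prices, as $\e:=\max_jR_j\to0$,
\begin{align}\label{formula}
\Pi(R)=\sum_j\lambda_j(e^{2R_j}-1)+\Psi(R)+o(\e^3).
\end{align}
\end{thm}

The upper bound is proved in Section~\ref{LTI} and the lower bound in Section~\ref{converse}. In terms of weighted sum rates, the theorem reads as follows.

\begin{cor}\label{cor:MAC}
Let $P=\e p$, with all $p_j>0$ fixed. As $\e\to0$,
\begin{multline*}
\max_{R\in\CL(P)}\sum_j\lambda_jR_j=\sum_j\frac{\lambda_j}2\log(1+P_j)\\
-\frac18\sum_{j\ne k}\lambda_jP_j^2P_k-\frac14\sum_{j<k<l}s_js_kP_jP_kP_l+o(\e^3).
\end{multline*}
\end{cor}
\begin{IEEEproof}
The two subtracted sums add up to $\Psi(P/2)/2$. For $R\in\CL(P)$, the single-user bound gives $d_j:=\frac12\log(1+P_j)-R_j\ge0$. For the converse we may assume $d_j=O(\e^3)$. Then $P_j-(e^{2R_j}-1)=2d_j+O(\e^4)$ and $R=P/2+O(\e^2)$, so Theorem~\ref{thm:main} gives $2\sum_j\lambda_jd_j\ge\Psi(P/2)-o(\e^3)$.

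For achievability, take the pattern of Theorem~\ref{thm:code} for the rates $P/2$. Write its third-order terms in~\eqref{patternpower} as $\e^3x_j$, so that $\sum_j\lambda_j\e^3x_j=\Psi(P/2)$. Rescale the masses of each sender to get $R_j=\frac12\log(1+P_j)-\e^3(x_j/2+\delta)$. By Lemma~\ref{pattern}, its power is then $P_j-2\delta\e^3+O(\e^4)<P_j$. Now let $\delta\to0$.
\end{IEEEproof}

Next consider the BC with outputs $Y_{jt}=X_t+Z_{jt}$, independent white noises of variances $\lambda_1\le\dots\le\lambda_N$, private messages, and feedback from all receivers.

\begin{cor}\label{cor:BC}
The infimum of the powers at which $R$ is in the linear-feedback capacity region of this BC is given by the right side of~\eqref{formula}.
\end{cor}
\begin{IEEEproof}
It is proved in~\cite{BSW} that, for any number of users, the BC with gains $h_j$, independent unit noises, and power $P$ has the same linear-feedback capacity region as the MAC with gains $h_j$, unit noise, and total power $P$. Take $h_j=\lambda_j^{-1/2}$. Received powers $P_j$ on this MAC require total power $\sum_j\lambda_jP_j$, and Theorem~\ref{thm:main} applies.
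\end{IEEEproof}

\begin{remark}\label{rem:all}
For arbitrary codes, \eqref{formula} is still a lower bound if the triple sum is deleted. Indeed, the cut-set bound~\cite{EGK} gives a Gaussian vector $X$ with covariance $K$ such that $K_{jj}\le P_j$ and
\[e^{2R(S)}\le1+\var\Big(\sum_{j\in S}X_j\Bigm|X_{S^c}\Big).\]
We may assume that the cost exceeds the first sum in~\eqref{formula} by $O(\e^3)$. The cuts $S=\{j\}$ then give $K_{jj}=e^{2R_j}-1+O(\e^3)$ and $K_{jk}=O(\e^2)$. The cuts $S=\{j,k\}$ give $K_{jk}\ge2R_jR_k-O(\e^3)$. Hence
\begin{align*}
e^{2R_j}-1&\le\var\Big(X_j-R_j\sum_{k\ne j}X_k\Big)\\
&\le P_j-2R_j^2\sum_{k\ne j}R_k+O(\e^4).
\end{align*}
\end{remark}

\begin{remark}\label{rem:DB}
Dependence balance does not give the triple sum. Let $N=3$, $P=\e p$, and $q:=P_1P_2P_3/4$. Take Gaussian inputs with $K_{jj}=P_j$ and
\[K_{jk}=\tfrac12P_jP_k-\tfrac18P_jP_k(P_j+P_k)+\delta_{jk},\]
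where $\delta_{23}=q$ and $\delta_{12}=\delta_{13}=0$. Take the rates
\[R_j=\tfrac12\log(1+P_j)-\tfrac18P_j^2\sum_{k\ne j}P_k-q\,1_{\{j=1\}}.\]
Taylor expansion shows that $R(S)=I(X_S;Y|X_{S^c})+O(\e^4)$ for every $S\ne\{1\}$, and that the cut $S=\{1\}$ has slack $q+O(\e^4)$. After $O(\e^4)$ adjustments of $K$ and $R$, all cuts hold and $R([3])=I(X_{[3]};Y)$. This implies $I(X_{[3]};Y)\le\sum_Sw_SI(X_S;Y|X_{S^c})$ for every fractional partition $w$, which is the dependence balance condition~\cite{GK}. These rates have $\lambda_1$ where Corollary~\ref{cor:MAC} has $\sqrt{\lambda_1\lambda_2}$. So when $\lambda_1<\lambda_2$ and $\e$ is small, no linear-feedback code achieves them.
\end{remark}

\section{Time-Invariant Codes}\label{LTI}
\subsection{Power of a Pole Pattern}
A {\em pattern} consists of distinct points $\zeta_i$ on the unit circle, masses $m_i>0$, and a partition of the indices into sets $I_1,\ldots,I_N$. The points of each sender are closed under conjugation, and conjugate points have equal masses. Sender $j$ uses the unstable poles $a_i=e^{m_i}\zeta_i$, $i\in I_j$, and has rate $R_j=\sum_{i\in I_j}m_i$. Let
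\begin{align}\label{herglotz}
F_j(z):=\sum_{i\in I_j}m_i\frac{\zeta_i+z}{\zeta_i-z}.
\end{align}
Then $F_j(0)=R_j$, and $F_j=\sqrt{-1}\,H_j$ on the circle, with $H_j$ real. For each $l$ define a positive semidefinite matrix, indexed by $[N]\setminus\{l\}$, by
\[\Gamma^l_{jk}:=\sum_{i\in I_l}m_iH_j(\zeta_i)H_k(\zeta_i).\]

\begin{lem}\label{pattern}
A pattern achieves the rates $R$ under any power constraints strictly larger than
\begin{align}\label{patternpower}
e^{2R_j}-1+2\sum_{l\ne j}\big(R_j^2R_l+\Gamma^l_{jj}\big)+O(\e^4),
\end{align}
where $\e=\max_jR_j\to0$ and the implied constant depends only on the points $\zeta_i$. Moreover, for distinct $j,k,l$,
\begin{align}\label{cotlar}
\Gamma^l_{jk}+\Gamma^j_{kl}+\Gamma^k_{jl}=-R_jR_kR_l.
\end{align}
\end{lem}
\IEEEproof See Appendix~\ref{apppattern}.

Identity~\eqref{cotlar} prevents the matrices $\Gamma^l$ from all vanishing. The next lemma finds the price of this constraint. It is used for both directions of Theorem~\ref{thm:main}. Let $B^l$ be the symmetric matrix, indexed by $[N]\setminus\{l\}$, with $B^l_{jj}=\lambda_j$ and with $B^l_{jk}$, $j\ne k$, equal to the product of the two smallest of $s_j,s_k,s_l$.

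\begin{lem}\label{algebra}
Each $B^l$ is positive semidefinite. For any symmetric matrices $\Gamma^l$,
\begin{multline}\label{certificate}
\sum_l\sum_{j\ne l}\lambda_j\Gamma^l_{jj}=\sum_l\tr(B^l\Gamma^l)\\
-2\sum_{j<k<l}s_js_k\big(\Gamma^l_{jk}+\Gamma^j_{kl}+\Gamma^k_{jl}\big).
\end{multline}
\end{lem}
\begin{IEEEproof}
Equation~\eqref{certificate} follows by expanding the traces. Put $u_j:=\min(s_j,s_l)$ and $b_j:=s_j-u_j\ge0$. Comparing entries gives
\begin{align}\label{Bsplit}
B^l=uu^T+s_l\,[\min(b_j,b_k)]_{j,k}+\diag(s_jb_j).
\end{align}
All three summands are positive semidefinite. For the second, note that $\min(b_j,b_k)=\int_0^\infty1_{\{x<b_j\}}1_{\{x<b_k\}}dx$.
\end{IEEEproof}

By Lemmas~\ref{pattern} and~\ref{algebra}, the third-order terms in~\eqref{patternpower}, weighted by the prices, add up to
\begin{align}\label{defect}
\Psi(R)+2\sum_l\tr(B^l\Gamma^l).
\end{align}
We call a pattern {\em optimal} if all these traces vanish.

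\subsection{Interlacing Code vs. Kramer Code}
Given positive rates, define recursively
\begin{align}
F_1(z)&:=R_1\frac{1+z}{1-z},\qquad G_l:=\sum_{j\le l}s_jF_j,\nn\\
F_{l+1}(z)&:=R_{l+1}\frac{G_l(0)}{G_l(z)}.\label{recursion}
\end{align}

\begin{thm}\label{thm:code}
The functions~\eqref{recursion} are those of an optimal pattern with $2^{N-1}$ poles. Its points $\zeta_i$ depend only on the ratios of the rates and of the prices. If the prices are distinct, every optimal pattern has at least $2^{N-1}$ poles.
\end{thm}
\begin{IEEEproof}
By the Herglotz representation, a nonconstant rational function with real coefficients has the form~\eqref{herglotz} if and only if its real part is positive in the disc and zero on the circle away from its poles. This class is closed under reciprocals and positive linear combinations. So every $F_j$ has the form~\eqref{herglotz}, with $F_j(0)=R_j$.

The poles of $G_l$ are the points of senders $1,\ldots,l$. The points of sender $l+1$ are the zeros of $G_l$. They are therefore new points, and $|I_{l+1}|=\deg G_l=\sum_{j\le l}|I_j|$. The total number is $2^{N-1}$. Scaling all rates or all prices moves no point.

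Fix $i\in I_l$ and let $h:=(H_j(\zeta_i))_{j\ne l}$. For $k>l$, the point $\zeta_i$ is a pole of $G_{k-1}$, so $h_k=0$. Also $\sum_{j<l}s_jh_j=0$, because $\zeta_i$ is a zero of $G_{l-1}$ if $l>1$. Since $b_j=0$ and $u_j=s_j$ for $j<l$, equation~\eqref{Bsplit} gives $B^lh=0$. Thus $\tr(B^l\Gamma^l)=0$.

Conversely, let the prices be distinct and the pattern optimal. The last summand in~\eqref{Bsplit} forces $\Gamma^l_{kk}=0$ for all $k>l$. So $F_k$ vanishes at all the points of senders $1,\ldots,k-1$. It has degree $|I_k|$, whence $|I_k|\ge\sum_{l<k}|I_l|$. The total is at least $2^{N-1}$.
\end{IEEEproof}

For $N=3$, senders $1$ and $2$ have one pole each, at angles $0$ and $\pi$, as in Ozarow's code. Sender $3$ has two poles, at the angles $\pm\theta$ given by
\[\tan^2(\theta/2)=\frac{s_1R_1}{s_2R_2}.\]

\begin{remark}
For equal rates $R$ and unit prices, $\Psi=\frac23N(N^2-1)R^3$. This agrees with the expansion of the sum capacity in~\cite{AWKJ,SGK}, which Kramer's code achieves. Conjugate symmetry is used in Lemma~\ref{pattern} only to make the signals real, so the lower bound in Theorem~\ref{thm:code} also applies to the complex codes of~\cite{AF} with fixed phases. Those codes have $N$ poles. For $N\ge3$ and distinct prices they are therefore not optimal.
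\end{remark}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:main}]
It is enough to treat sequences along which $R/\e\to r$. Fix $\delta>0$ and take the optimal pattern for the rates $\e(r+\delta\one)$. Its points do not depend on $\e$. For small $\e$, scale the masses of each sender $j$ down so that its rate is $R_j$, and drop senders of rate zero. This does not increase $R_j^2R_l+\Gamma^l_{jj}$. By Lemma~\ref{pattern} and~\eqref{defect},
\[\Pi(R)\le\sum_j\lambda_j(e^{2R_j}-1)+\e^3\Psi(r+\delta\one)+O(\e^4),\]
with a constant that may depend on $\delta$. Let $\e\to0$ and then $\delta\to0$.
\end{IEEEproof}

\section{Time-Varying Codes}\label{converse}
We show that every good design produces positive semidefinite matrices $\Gamma^l$ that satisfy~\eqref{patternpower}, as a lower bound, and~\eqref{cotlar}, up to small errors. Throughout this section and Appendices~\ref{appapriori} and~\ref{applaws}, $\e=\max_jR_j$ is small and implied constants depend only on $N$ and $\lambda$, unless a subscript shows otherwise. In particular, they do not depend on the length or the dimensions of the design.

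Let $R\in\CL(P)$. We may assume
\begin{align}\label{nearopt}
\sum_j\lambda_jP_j\le\sum_j\lambda_j(e^{2R_j}-1)+\Psi(R)+\e^3,
\end{align}
since otherwise there is nothing to prove. Then $P_j=O(\e)$. Fix a design given by Lemma~\ref{design} with $\delta=\e^4$.

\subsection{Dynamics of the Posterior}
Let $\alpha_t$ be the vector obtained by stacking $\alpha_{1t},\ldots,\alpha_{Nt}$. The precision matrix of $(\Theta_1,\ldots,\Theta_N)$ given $\Yt^t$ is $J_t=I+\sum_{u\le t}\alpha_u\alpha_u^T$. We normalize its diagonal blocks. Starting from $T_{j0}=I$, put
\[g_{jt}:=T_{j,t-1}\alpha_{jt},\qquad T_{jt}:=(I+g_{jt}g_{jt}^T)^{-1/2}T_{j,t-1}.\]
Let $T_t$ be block diagonal with blocks $T_{jt}$. By induction,
\[T_tJ_tT_t^T=I+C_t,\]
where $C_t$ has zero diagonal blocks and $C_0=0$. A positive definite matrix with $N$ identity diagonal blocks is at most $NI$. So $0\prec I+C_t\preceq NI$ and $\|C_t\|\le N$.

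We suppress $t$, writing $C$ for $C_{t-1}$ and $C^+$ for $C_t$. For $j\ne k$, the blocks evolve as
\begin{align}\label{dynamics}
C^+_{jk}=D_j(C_{jk}+g_jg_k^T)D_k,
\end{align}
where $D_j:=(I+g_jg_j^T)^{-1/2}$. Define
\begin{align*}
p_j&:=|g_j|^2,& v_{lj}&:=C_{lj}g_j,\\
\kappa_{jk}&:=g_j^TC_{jk}g_k,& \eta^2&:=\e^3+\sum_{l\ne j}|v_{lj}|^2,
\end{align*}
where the last sum is over all ordered pairs. Let $v_j$ be the vector with blocks $v_{lj}$ and a zero $j$-th block. The power $\pi_{jt}$ is the quadratic form of the $j$-th diagonal block of $(I+C)^{-1}$ at $g_j$. Since $(I+C)^{-1}=I-C+C(I+C)^{-1}C$,
\begin{align}\label{power}
\pi_{jt}=p_j+v_j^T(I+C)^{-1}v_j.
\end{align}
Because $\pi_{jt}\le2P_j$, at every time we have
\begin{align}\label{sizes}
p_j=O(\e),\quad \e^{3/2}\le\eta=O(\sqrt\e),\quad\kappa_{jk}=O(\sqrt\e\,\eta).
\end{align}

\begin{lem}\label{apriori}
For every $j$, $\av{p_j}\ge e^{2R_j}-1-O(\e^4)$ and $\av{p_j}=2R_j+O(\e^2)$. Moreover, each of
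\[\av{(p_j-\av{p_j})^2},\qquad\av{\eta^2},\qquad\tfrac1n\|C_n\|_F^2\]
is $O(\e^3)$.
\end{lem}
\IEEEproof See Appendix~\ref{appapriori}.

\subsection{Conservation Laws}
If $\|C\|$ were small, the last term of~\eqref{power} would be close to $\sum_l|v_{lj}|^2$, and the drift of $\tr(C_{jk}C_{kl}C_{lj})$ would give~\eqref{cotlar}. A time-varying code, however, can keep some directions strongly correlated. We remove these directions with a cutoff. For $\mu\ge1$ let
\[\Omega_j:=\sum_{k\ne j}C_{jk}C_{kj},\qquad W_j:=(I+\mu\Omega_j)^{-1},\]
and for $j,k\ne l$ let
\[\gamma^l_{jk}:=\av{v_{lj}^TW_lv_{lk}}.\]

\begin{lem}\label{cutoff}
$\displaystyle P_j\ge\av{p_j}+\Big(1+\frac N{4\mu}\Big)^{-1}\sum_{l\ne j}\gamma^l_{jj}$.
\end{lem}
\begin{IEEEproof}
For real $x$ we have $x\le N/(4\mu)+\mu x^2/N$. The matrix $C^2$ is positive semidefinite with diagonal blocks $\Omega_l$, so $C^2\preceq N\diag(\Omega_l)$. Therefore
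\[I+C\preceq\Big(1+\frac N{4\mu}\Big)\diag(W_l^{-1}).\]
Invert, substitute in~\eqref{power}, and average over time.
\end{IEEEproof}

\begin{lem}\label{laws}
For $j\ne k$,
\begin{align}\label{pairlaw}
\av{\kappa_{jk}}=-2R_jR_k+O(\e^3).
\end{align}
For every $\Lambda\ge2$ there is $\mu\in[\Lambda,\Lambda^2]$ such that, for all distinct $j,k,l$,
\begin{multline}\label{triplelaw}
\gamma^l_{jk}+\gamma^j_{kl}+\gamma^k_{jl}=4R_jR_kR_l\\
+O\big(\e^3/\sqrt{\log\Lambda}\big)+O_\Lambda(\e^{7/2}).
\end{multline}
\end{lem}
\IEEEproof See Appendix~\ref{applaws}.

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\Lambda$ and take $\mu$ from Lemma~\ref{laws}. Define positive semidefinite matrices by
\[\Gamma^l_{jk}:=\tfrac12\av{(v_{lj}+R_jg_l)^TW_l(v_{lk}+R_kg_l)}.\]
We have $g_l-W_lg_l=\mu W_l\Omega_lg_l$ and $g_l^T\Omega_lg_l\le\eta^2$. It follows that
\begin{align*}
g_l^TW_lv_{lj}&=\kappa_{lj}+O_\Lambda(\eta^2),\\
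g_l^TW_lg_l&=p_l+O_\Lambda(\eta^2).
\end{align*}
By Lemma~\ref{apriori} and~\eqref{pairlaw}, for all $j,k\ne l$, equal or not,
\begin{align}\label{gammaGamma}
\gamma^l_{jk}=2\big(R_jR_kR_l+\Gamma^l_{jk}\big)+O_\Lambda(\e^4).
\end{align}
Put $\rho:=\e^3/\sqrt{\log\Lambda}$. Substituting~\eqref{gammaGamma} in~\eqref{triplelaw} gives
\[\Gamma^l_{jk}+\Gamma^j_{kl}+\Gamma^k_{jl}=-R_jR_kR_l+O(\rho)+O_\Lambda(\e^{7/2}).\]
Since $\gamma^l_{jj}\le\av{\eta^2}=O(\e^3)$, Lemmas~\ref{apriori} and~\ref{cutoff} give
\[P_j\ge e^{2R_j}-1+2\sum_{l\ne j}(R_j^2R_l+\Gamma^l_{jj})-O(\rho)-O_\Lambda(\e^4).\]
Multiply by $\lambda_j$, sum over $j$, and apply Lemma~\ref{algebra} with $\tr(B^l\Gamma^l)\ge0$. The result is
\[\sum_j\lambda_jP_j\ge\sum_j\lambda_j(e^{2R_j}-1)+\Psi(R)-O(\rho)-O_\Lambda(\e^{7/2}).\]
Let $\e\to0$ and then $\Lambda\to\infty$.
\end{IEEEproof}

\section{Conclusion}\label{con}
At low power, linear feedback lets $N$ users share a Gaussian channel with no loss up to second order, and we have found the exact third-order loss in every direction of the rate region. Beyond two users, it is governed by a constraint on triples that dependence balance does not capture. The matching controllers are built by interlacing poles. Two problems remain: to find the linear-feedback region at arbitrary powers, and to decide whether nonlinear codes for the MAC can lower the coefficient $\sqrt{\lambda_j\lambda_k}$.

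\appendices
\section{Proof of Lemma~\ref{design}}\label{appdesign}
1) For a linear-feedback code, $\Yt:=(I-\sum_jL_j)Y=\sum_jV_j+Z$. The transformation is causal and causally invertible. So $X_{jt}$ equals $V_{jt}$ plus a linear function of $\Yt^{t-1}$, and its second moment is at least the affine prediction error of $V_{jt}$ from $\Yt^{t-1}$. The $V_j$ are independent, so this error depends only on their covariances $Q_j$. It equals $\pi_{jt}$ for a design with these covariances. Hence $\av{\pi_{jt}}\le P_j$. Fano's inequality and the maximum entropy property give
\[nR(S)\le I(V_S;\Yt|V_{S^c})+o(n)\le nf(S)+o(n).\]
Applying this to an achievable tuple close to $R$, we obtain a design with $f(S)\ge R(S)-\delta/2$.

It remains to bound each $\pi_{jt}$. Group the channel uses into $(K+1)n$ slots of $n$ uses, and set up $n$ lanes. Lane $u$ starts in slot $u$ and runs $K$ independent copies of the design back to back, one symbol per slot. Otherwise it is silent. In each slot, every sender multiplies its $n$ lane symbols by the same orthogonal matrix with entries of modulus at most $\sqrt{2/n}$, for example the Hartley matrix, and uses the result as its signal.

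The noise is invariant under this rotation, so the new design has $f(S)$ multiplied by $K/(K+1)$. Given the outputs of the earlier slots, the lanes are independent. The active lanes are at distinct positions of the original block, so the conditional variances of the lane symbols of sender $j$ add up to at most $nP_j$. After rotation, the variances have the same sum and each is at most $2P_j$. Conditioning also on earlier outputs of the current slot can only reduce them. Take $K$ large.

2) Use many blocks of length $n$. Within each block, sender $j$ subtracts from $V_{jt}$ the linear predictor from $\Yt^{t-1}$ that is optimal for the design. By induction, $\Yt^t$ is an invertible linear function of $Y^t$, so this is linear feedback. From block to block, $(V_1,\ldots,V_N)\mapsto\Yt$ is a memoryless vector Gaussian MAC. Random codebooks with independent Gaussian blocks of covariance $Q_j$ achieve all rates with $R(S)<f(S)$~\cite{EGK}. Over the ensemble, the empirical power of sender $j$ converges in mean to $\av{\pi_{jt}}<P_j$. So some codebooks have small error probability and meet the power constraints.

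\section{Proof of Lemma~\ref{pattern}}\label{apppattern}
Let $A:=\diag(a_i)$, and let $\one_j$ be the indicator vector of $I_j$. Let $\Theta$ be a unitary image of a real standard Gaussian vector, with independent parts for different senders and conjugate entries at conjugate points. The signals $V_{jt}:=\one_j^TA^t\Theta$ are real and form a design.

The precision matrix of the state $A^t\Theta$ given $\Yt^{t-1}$ is
\[(A^{-t})'A^{-t}+\sum_{u=1}^{t-1}(A^{-u})'\one\one^TA^{-u}.\]
It converges to the matrix $J$ with entries
\[J_{ik}=\frac1{\bar a_ia_k-1},\]
which is positive definite because the $a_i$ are distinct. So $\pi_{jt}\to\one_j^TJ^{-1}\one_j$. The same computation for the senders in $S$ gives $\log\det(I+\sum_{j\in S}Q_j)=2nR(S)+O(1)$ as $n\to\infty$. By Lemma~\ref{design}, $R$ is in $\CL(P)$ whenever $P_j>\one_j^TJ^{-1}\one_j$ for all $j$.

Let $J_j$ and $A_j$ be the submatrices on $I_j$. We have $A_j'J_jA_j=J_j+\one\one^T$. Taking determinants,
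\[\one^TJ_j^{-1}\one=e^{2R_j}-1.\]
Let $y$ be $J_j^{-1}\one$ padded with zeros, and write $Jy=\one_j+w$. Then $w$ vanishes on $I_j$, so $y'w=0$ and
\[\one_j^TJ^{-1}\one_j=(Jy-w)'J^{-1}(Jy-w)=e^{2R_j}-1+w'J^{-1}w.\]
The diagonal entries of $J$ are $1/(e^{2m_i}-1)$, and the others are $1/(\bar\zeta_i\zeta_k-1)+O(\e)$. So $J^{-1}$ and $J_j^{-1}$ are both of the form $\diag(2m_i)+O(\e^2)$, uniformly in the masses. For $i\notin I_j$,
\[w_i=\sum_{k\in I_j}\frac{2m_k\zeta_i}{\zeta_k-\zeta_i}+O(\e^2)=F_j(\zeta_i)-R_j+O(\e^2).\]
Therefore
\[w'J^{-1}w=\sum_{i\notin I_j}2m_i\big(R_j^2+H_j(\zeta_i)^2\big)+O(\e^4),\]
which gives~\eqref{patternpower}.

For~\eqref{cotlar}, add the residues of $F_j(z)F_k(z)F_l(z)/z$. The residue at $0$ is $R_jR_kR_l$. Since $F_j(\infty)=-R_j$, the residue at $\infty$ is also $R_jR_kR_l$. At $\zeta_i$ with $i\in I_l$, it is $2m_iH_j(\zeta_i)H_k(\zeta_i)$, and similarly for $I_j$ and $I_k$. The sum is zero.

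\section{Proof of Lemma~\ref{apriori}}\label{appapriori}
Put $f_j:=f(\{j\})$. Taking determinants in the definition of $T_t$ gives
\[f_j=\tfrac12\av{\log(1+p_j)},\qquad f([N])=\sum_jf_j-d,\]
where $d:=-\frac1{2n}\log\det(I+C_n)$. The matrix $C_n$ has trace zero, and $x-\log(1+x)\ge x^2/(2N)$ for $-1<x\le N-1$. Hence
\[d\ge\frac{\|C_n\|_F^2}{4Nn}.\]
By~\eqref{power} and~\eqref{nearopt}, the sum over $j$ of $\lambda_j$ times
\[\big[\av{p_j}-e^{2f_j}+1\big]+\big[e^{2f_j}-e^{2R_j}\big]+\av{v_j^T(I+C)^{-1}v_j}\]
is at most $O(\e^3)$. The first term is nonnegative by Jensen's inequality, and the third is nonnegative. The second is at least $-O(\e^4)$, because $f_j\ge R_j-\e^4$. So all three are $O(\e^3)$, and the two claims about $\av{p_j}$ follow.

The bound on the second term gives $f_j=R_j+O(\e^3)$. Since $f([N])\ge R([N])-\e^4$, we get $d=O(\e^3)$, which bounds $\|C_n\|_F^2$. The third term is at least $\av{|v_j|^2}/N$, so $\av{\eta^2}=O(\e^3)$.

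Finally, $\log(1+p)$ has second derivative at most $-1/4$ on $[0,1]$. With $\nu:=\av{(p_j-\av{p_j})^2}$, this gives $2f_j\le\log(1+\av{p_j})-\nu/8$. So the first term is at least $1-e^{-\nu/8}\ge\nu/16$, and $\nu=O(\e^3)$.

\section{Proof of Lemma~\ref{laws}}\label{applaws}
We use~\eqref{sizes} freely. Write $D_j=I-\beta_jg_jg_j^T$, where $0<\beta_j\le1/2$. By~\eqref{dynamics}, $\Delta_{jk}:=C^+_{jk}-C_{jk}$ satisfies
\begin{align}
\Delta_{jk}&=c_{jk}\,g_jg_k^T+E_{jk},\label{Delta}\\
E_{jk}&:=-\beta_jg_jv_{kj}^T-\beta_kv_{jk}g_k^T,\nn
\end{align}
where
\[c_{jk}=\big((1+p_j)(1+p_k)\big)^{-1/2}+\beta_j\beta_k\kappa_{jk}=1+O(\e).\]
The nuclear norms of $\Delta_{jk}$ and $E_{jk}$ are $O(\e)$ and $O(\sqrt\e\,\eta)$. All bounds below are therefore independent of the dimensions.

\subsection{Pairs}
Expanding the square with~\eqref{Delta} gives
\[\|C^+_{jk}\|_F^2-\|C_{jk}\|_F^2=2\kappa_{jk}+p_jp_k+O(\eta^2).\]
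The time average of the left side is at most $\|C_n\|_F^2/n$ and is nonnegative. By Lemma~\ref{apriori} it is $O(\e^3)$, and $\av{p_jp_k}=4R_jR_k+O(\e^3)$. This proves~\eqref{pairlaw}.

\subsection{Properties of the Cutoff}
For a vector $x$ in block $j$ put $\sigma_j(x):=|(\mu\Omega_j)^{1/2}W_jx|$. Then $\sigma_j(x)\le|x|$. Since $\int_0^\infty\omega(1+\mu\omega)^{-2}d\mu\le1$ for $\omega\ge0$, the spectral theorem gives
\begin{align}\label{square}
\int_0^\infty\sigma_j(x)^2\,\frac{d\mu}\mu\le|x|^2 .
\end{align}
Let $h_j:=\Omega_j^{1/2}g_j$, so that $|h_j|\le\eta$. From $C_{jk}C_{kj}\preceq\Omega_j$ and $I-W_j=\mu\Omega_jW_j$ we get
\begin{align}
\|W_j^{1/2}C_{jk}\|&\le\mu^{-1/2},\label{f1}\\
|C_{kj}W_jx|&\le\mu^{-1/2}\sigma_j(x),\label{f2}\\
|C_{kj}W_jg_j|&\le\eta,\label{f3}\\
|g_j-W_jg_j|&=\mu^{1/2}\sigma_j(h_j).\label{f4}
\end{align}

We also need the increment
\[U_j:=\Omega_j^+-\Omega_j=\sum_{k\ne j}\big(\Delta_{jk}C_{kj}+C_{jk}\Delta_{kj}+\Delta_{jk}\Delta_{kj}\big).\]
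Write $\Delta_{jk}=g_jy^T-\beta_kv_{jk}g_k^T$ with $y=c_{jk}g_k-\beta_jv_{kj}$. Then $|y|=O(\sqrt\e)$ and $|C_{jk}y|=O(\eta)$. Multiplying out gives
\begin{align}\label{U}
U_j=\vartheta_jg_jg_j^T+g_jw_j^T+w_jg_j^T+\sum_{k\ne j}\vartheta_{jk}v_{jk}v_{jk}^T,
\end{align}
with $\vartheta_j=O(\e)$, $\vartheta_{jk}=O(1)$, and $|w_j|=O(\eta)$. None of these depends on $\mu$. The nuclear norm of $U_j$ is $O(\sqrt\e\,\eta)$. Put
\[\sigma:=\sum_j\big(\sigma_j(h_j)+\sigma_j(w_j)\big).\]

\subsection{Triples}
Relabel the triple as $1,2,3$ and consider the potential
\[\Phi(C,W):=\tr(C_{12}W_2C_{23}W_3C_{31}W_1).\]
We claim that
\begin{align}
\Phi(C^+,W^+)&-\Phi(C,W)\nn\\
={}&\sum_{\mathrm{cyc}}\big(v_{lj}^TW_lv_{lk}+p_l\kappa_{jk}\big)+p_1p_2p_3\nn\\
&+O\big(\eta\sigma+\mu^{-1/2}\eta^2\big)+O_\mu(\e\eta^2),\label{drift}
\end{align}
where the sum is over the three cyclic orders $(j,k,l)$ of $(1,2,3)$. The constants in $O_\mu$ are bounded for $\mu$ in bounded intervals. We change $C$ first and $W$ second.

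{\em Changing $C$.} The difference $\Phi(C^+,W)-\Phi(C,W)$ is a sum of terms with one, two, or three factors $\Delta$. By symmetry it is enough to treat one term of each kind.

For one factor, put $\tilde v_{3j}:=W_3^{1/2}C_{3j}W_jg_j$ for $j=1,2$. By~\eqref{f3}, $|\tilde v_{3j}|\le\eta$. By~\eqref{f1} and~\eqref{f4}, $|\tilde v_{3j}-W_3^{1/2}v_{3j}|\le\sigma$. So the first summand of $\Delta_{12}$ contributes
\[c_{12}\,\tilde v_{32}^T\tilde v_{31}=v_{32}^TW_3v_{31}+O(\eta\sigma+\e\eta^2).\]
The matrix $E_{12}$ contributes
\[-\beta_1v_{21}^TW_2C_{23}W_3^{1/2}\tilde v_{31}-\beta_2\tilde v_{32}^TW_3^{1/2}C_{31}W_1v_{12},\]
which is $O(\mu^{-1/2}\eta^2)$ by~\eqref{f1}.

For two factors $\Delta_{12}$ and $\Delta_{23}$, put $X:=W_3C_{31}W_1$. By~\eqref{Delta}, the term is a sum of bounded multiples of products
\[(y_2^TW_2x_2)(y_3^TXx_1),\]
where each vector is a $g$ or a $v$. By~\eqref{f4},
\[g_2^TW_2g_2=p_2+O_\mu(\eta^2),\quad g_3^TXg_1=\kappa_{13}+O_\mu(\eta^2).\]
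So the product with four vectors $g$ contributes $p_2\kappa_{13}+O_\mu(\e\eta^2)$. If $y_3$ or $x_1$ is a $v$, the second factor is $O(\eta^2)$ by~\eqref{f3} and the first is $O(\e)$. In the remaining products, $y_2$ or $x_2$ is a $v$, and both factors are $O_\mu(\sqrt\e\,\eta)$. All of these are $O_\mu(\e\eta^2)$.

For three factors, the term with no $E$ is $p_1p_2p_3+O_\mu(\e\eta^2)$. Terms that contain an $E$ are $O(\e^{5/2}\eta)=O(\e\eta^2)$.

{\em Changing $W$.} The resolvent identity gives
\[W_j^+-W_j=-\mu W_jU_jW_j+\mu^2W_jU_jW_jU_jW_j^+ .\]
In $\Phi(C^+,W^+)-\Phi(C^+,W)$, terms with at least two factors $U$ are $O_\mu(\e\eta^2)$. What is left is
\[-\mu\tr\big(U_1W_1C^+_{12}W_2C^+_{23}W_3C^+_{31}W_1\big)\]
and its two cyclic shifts.

Replacing $C^+$ by $C$ here costs $O_\mu(\e\eta^2)$. To see this, expand with~\eqref{Delta}. Terms with an $E$, or with at least two factors $\Delta$, are of that size by the nuclear norm bounds. In each other term, exactly one $C_{jk}$ is replaced by $c_{jk}g_jg_k^T$. At least one of these two vectors is then separated from another factor $C$ only by a $W$. By~\eqref{f3}, the term is $O_\mu(\sqrt\e\,\eta\cdot\sqrt\e\cdot\eta)$.

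It remains to bound $\mu\tr(U_1X')$, where $X'$ here denotes $W_1C_{12}W_2C_{23}W_3C_{31}W_1$. By~\eqref{f1},
\[|x^TX'y|\le\mu^{-1/2}|C_{21}W_1x|\,|C_{31}W_1y|.\]
Use~\eqref{f3} for the vector $g_1$ and~\eqref{f2} for the vectors $w_1$ and $v_{1k}$. The three kinds of terms in~\eqref{U} then contribute
\[O(\mu^{1/2}\e\eta^2),\qquad O(\eta\sigma),\qquad O(\mu^{-1/2}\eta^2),\]
respectively. This proves~\eqref{drift}.

\subsection{Averaging}
By~\eqref{square} and Lemma~\ref{apriori},
\[\int_\Lambda^{\Lambda^2}\av{\sigma^2}\frac{d\mu}\mu=O(\av{\eta^2})=O(\e^3).\]
So some $\mu\in[\Lambda,\Lambda^2]$ has $\av{\sigma^2}=O(\e^3/\log\Lambda)$. This choice does not depend on the triple. By the Cauchy--Schwarz inequality, the error terms in~\eqref{drift} average to $O(\e^3/\sqrt{\log\Lambda})+O_\Lambda(\e^4)$.

The left side of~\eqref{drift} telescopes. The potential starts at zero, and by~\eqref{f1} its final modulus is at most $\mu^{-1/2}\|C_n\|_F^2$. So the left side averages to $O(\Lambda^{-1/2}\e^3)$.

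Finally, $\av{\kappa_{jk}^2}=O(\e\av{\eta^2})=O(\e^4)$, and each $p_l$ has variance $O(\e^3)$ over time. With~\eqref{pairlaw}, this gives
\begin{align*}
\av{p_l\kappa_{jk}}&=-4R_1R_2R_3+O(\e^{7/2}),\\
\av{p_1p_2p_3}&=8R_1R_2R_3+O(\e^4).
\end{align*}
Averaging~\eqref{drift} therefore yields $\sum_{\mathrm{cyc}}\gamma^l_{jk}=(12-8)R_1R_2R_3$ up to the stated errors, which is~\eqref{triplelaw}.

\end{document}
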